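\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}

\title{Classifying and counting the $A_n$-types of gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected simple compact Lie group with Coxeter number $h$. For every $n$ and every prime $p$, we show that the $p$-local $A_n$-type of the gauge group of the $G$-bundle over $S^4$ of charge $k$ is classified by the $p$-part of $(k,a_n)$, where $a_n$ depends only on $G$ and $n$. An analogous classification holds over $2$-connected $7$-manifolds. For $p>h$ we determine the exponent of $p$ in $a_n$ up to an error independent of $n$ and $p$, and we show that it equals $\lfloor nh/(p-1)\rfloor$ if $p\equiv1\pmod h$. This gives an explicit classification for $SU(2)$ at all odd primes. For every $G$, the number of local $A_n$-types over $S^4$ is $\exp((C+o(1))hn/\log n)$, where $C=1.2577\ldots$. A lower bound of the same form holds over every connected finite complex that carries infinitely many $G$-bundles.
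\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $G$ be a simply connected simple compact Lie group, and let $P\to X$ be a principal $G$-bundle over a connected finite complex. The gauge group $\G(P)$ consists of the equivariant self-maps of $P$ that cover the identity of $X$. When $X=S^4$ and $P$ is classified by $k\in\pi_4(BG)\cong\Z$, we write $\G^k(S^4)$. The purpose of this paper is to measure how much of $P$ is retained by the multiplication of $\G(P)$, when that multiplication is known up to finitely many higher homotopies.

The two extreme cases behave very differently. As spaces, the gauge groups over $X$ fall into finitely many homotopy types \cite{CS}. Kono \cite{Ko} showed that there are six for $SU(2)$ over $S^4$. Many other cases have been studied since; see \cite{FH,Ka} for recent ones. Membrillo-Solis \cite{MS} took up the problem for $S^3$-bundles over $S^4$, with a view to gauge theory on the $2$-connected $G_2$-manifolds of \cite{CHNP}. As loop spaces, on the other hand, the groups $\G^k(S^4)$ fall into infinitely many types, by work of Tsukuda \cite{Tsk} for $SU(2)$ and of Kishimoto and Tsutaya \cite{KT} in general.

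Stasheff's $A_n$-equivalences \cite{St} interpolate between these cases. An $A_1$-equivalence is a homotopy equivalence, an $A_2$-equivalence is an $H$-equivalence, and an $A_\infty$-equivalence is an equivalence of classifying spaces. Tsutaya \cite{Ts1} proved that the number of $A_n$-types of gauge groups is finite for each finite $n$. This leaves two problems: to classify the $A_n$-types, and to find how fast their number grows.

Let $i_n:B_nG\to BG$ be the inclusion of the $n$-th projective space of $G$. Let $a_n=a_n(G)$ be the least positive integer $k$ for which
$$k\vee i_n:S^4\vee B_nG\longrightarrow BG$$
extends over $S^4\times B_nG$. For $SU(2)$ one has $a_1=12$ \cite{Ko} and $a_2=180$ \cite{CS}. Tsutaya \cite{Ts3} showed that $(k,a_n)=(l,a_n)$ is a sufficient condition for the two gauge groups to be locally $A_n$-equivalent. For $SU(2)$ he also bounded $a_n$ from below by $K$-theory, and from above by homotopy exponents \cite{Ts2,Ts3}. These bounds agree at the prime $3$, but have different growth rates at larger primes.

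We say that two gauge groups are \emph{$A_n$-equivalent at $p$} if the $p$-localisations of their identity components are $A_n$-equivalent. They have the same \emph{local $A_n$-type} if this holds at every prime. Let $v_p$ be the $p$-adic valuation. For a bundle $P$ over $M$, let $v_p(P)\le\infty$ be the largest $r$ such that $p^r$ divides the characteristic class of $P$ in $H^4(M;\Z_{(p)})$. In Section \ref{s:class} we prove the following classification.

\begin{theorem}\label{t:class}
Let $n\ge1$ and let $p$ be a prime.
\begin{enumerate}[(1)]
\item The groups $\G^k(S^4)$ and $\G^l(S^4)$ are $A_n$-equivalent at $p$ if and only if
$$\min\{v_p(k),v_p(a_n)\}=\min\{v_p(l),v_p(a_n)\}.$$
\item Let $p\ge5$, and let $M$ be a closed $2$-connected $7$-manifold with no $p$-torsion in homology. For bundles $P$ and $Q$ over $M$, the groups $\G(P)$ and $\G(Q)$ are $A_n$-equivalent at $p$ if and only if
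$$\min\{v_p(P),v_p(a_n)\}=\min\{v_p(Q),v_p(a_n)\}.$$
\end{enumerate}
\end{theorem}

Part (2) covers the $S^3$-bundles over $S^4$ that have a cross section, and their connected sums. Our second result concerns the integer $a_n$. Let $h$ be the Coxeter number of $G$, and let $\nu$ be the number of positive roots.

\begin{theorem}\label{t:order}
For every $n\ge1$ and every prime $p>h$,
$$\frac{nh}{p-1}-2\nu\;<\;v_p(a_n)\;\le\;\left\lfloor\frac{nh}{p-1}\right\rfloor .$$
If $p\equiv1\pmod h$, the upper bound is attained for every $n$.
\end{theorem}

For $SU(2)$ we have $h=2$, so the last statement applies to every odd prime.

\begin{cor}\label{c:su2}
Let $G=SU(2)$. The groups $\G^k(S^4)$ and $\G^l(S^4)$ are $A_n$-equivalent, without localisation, if and only if $(k,a_n)=(l,a_n)$. The odd part of $a_n$ is
$$\prod_{p\ \mathrm{odd}}p^{\lfloor 2n/(p-1)\rfloor}.$$
\end{cor}

Theorems \ref{t:class} and \ref{t:order} determine the growth of the number of types for all $G$, including the exceptional groups.

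\begin{theorem}\label{t:count}
Let $N_n(G)$ be the number of local $A_n$-types of the groups $\G^k(S^4)$, $k\in\Z$. As $n\to\infty$,
$$\log N_n(G)\sim C\,\frac{hn}{\log n},\qquad C=\sum_{r\ge1}\frac1r\log\Big(1+\frac1r\Big)=1.2577\ldots$$
\end{theorem}

Finally, we extend the infiniteness theorem of \cite{KT} from spheres to finite complexes, in a quantitative form.

\begin{theorem}\label{t:any}
Let $X$ be a connected finite complex carrying infinitely many isomorphism classes of principal $G$-bundles. Their gauge groups have at least $2^{(1+o(1))hn/\log n}$ distinct local $A_n$-types.
\end{theorem}

\begin{remark}
We do not determine $v_p(a_n)$ exactly for all primes. For $p\le h$ we show only that it is $O(n)$. In particular, the power of $2$ in Corollary \ref{c:su2} is left open. These finitely many primes do not affect Theorem \ref{t:count}.
\end{remark}

\section{$A_n$-trivial principal $G$-bundles}\label{s:triv}

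We write $Z\langle N\rangle$ for the $N$-connected cover of a space $Z$, and $Z[N]$ for its $N$-th Postnikov section. Let $2=d_1<d_2\le\dots\le d_\ell=h$ be the degrees of the Weyl group $W$. The degree $h$ occurs only once. If $p>h$, then $p\nmid|W|$, the ring $H^*(BG;\Z_{(p)})$ is polynomial on classes $x_i$ of degree $2d_i$, and
\begin{equation}\label{e:reg}
G\simeq_{(p)}S^{2d_1-1}\times\dots\times S^{2d_\ell-1}
\end{equation}
by \cite{Se,Ku}. If $f:X\to BG$ classifies $P$, then $B\G(P)\simeq\Map^f(X,BG)$ \cite{Go}. Evaluation at the basepoint gives a homomorphism $ev:\G(P)\to G$.

An \emph{$A_n$-map} $\Gamma\to\Gamma'$ of topological groups is a homotopy coherent map between their bar constructions $[s]\mapsto\Gamma^s$ and $[s]\mapsto\Gamma'^s$, restricted to $s\le n$. From this description, an $A_n$-map is invertible as soon as its underlying map is a homotopy equivalence. Homotopy limits of $A_n$-maps are formed on underlying spaces. Connected covers and Postnikov sections preserve products, so they can be applied to $A_n$-maps. The space of $A_n$-maps $\Gamma\to\Gamma'$ is equivalent to
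\begin{equation}\label{e:adj}
\Map_*(B_n\Gamma,B\Gamma'),
\end{equation}
naturally with respect to homomorphisms \cite{St,Ts4}. In particular, the homotopy type of \eqref{e:adj} depends only on the $A_n$-type of $\Gamma'$.

We call $P$ \emph{$A_n$-trivial} if $f\vee i_n:X\vee B_nG\to BG$ extends over $X\times B_nG$. We call it \emph{$A_n$-trivial at $p$} if this holds with target $BG_{(p)}$. Both properties are inherited by pullbacks. The following lemma is due to Kishimoto and Kono \cite{KK}.

\begin{lemma}\label{l:triv}
The bundle $P$ is $A_n$-trivial if and only if $ev:\G(P)\to G$ has a right inverse as an $A_n$-map. In that case $\G(P)$ is $A_n$-equivalent to $\Map(X,G)$. The same statements hold at $p$.
\end{lemma}

\begin{proof}
An extension is adjoint to a lift of $i_n$ to $\Map^f(X,BG)$, so the first statement follows from \eqref{e:adj}. An extension is also a family of maps $B_nG\to BG$, homotopic to $i_n$ and based at $f(x)$, for $x\in X$. This is a family of $A_n$-equivalences $G\to\Omega_{f(x)}BG$. Passing to sections over $X$ gives the second statement.
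\end{proof}

Let $F$ be a pointed $G$-space and let $Y\to BG$ be a pointed map. Write $\Sec(Y;F)$ for the space of sections of the associated bundle over $Y$, and $\Sec_*(Y;F)$ for the subspace of pointed sections. We let $G$ act on itself by conjugation, so that $\Sec(Y;G)$ is the loop space of $\Map(Y,BG)$ at the given map. The fibration
$$\Sec_*(BG;G)\to\Sec(BG;G)\to G$$
has a connecting homomorphism, which sends the generator of $\pi_3(G)$ to a class
$$o\in\pi_2(\Sec_*(BG;G)).$$
By exactness, the map $S^4\vee Y\to BG$ of charge $k$ extends over $S^4\times Y$ if and only if $k\cdot o|_Y=0$. Rationally $BG$ is an $H$-space, so $o|_{B_nG}$ has finite order. This order is $a_n$. Thus the bundle of charge $k$ is $A_n$-trivial at $p$ exactly when $v_p(k)\ge v_p(a_n)$.

The next lemma shows that nothing is lost on passing to a connected cover of $G$. This use of Miller's theorem goes back to Zabrodsky \cite{Za} and Neisendorfer \cite{Ne}.

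\begin{lemma}\label{l:cover}
Let $G'=\Omega(BG\langle N\rangle)$. If the map $S^4\vee B_nG'\to BG_{(p)}$ of charge $k$ extends over the product, then $v_p(k)\ge v_p(a_n)$.
\end{lemma}

\begin{proof}
The fibre $K$ of $G'^s\to G^s$ is simply connected, of finite type, and has finitely many nonzero homotopy groups. For such a space $\Map_*(K,G^\wedge_p)$ is contractible \cite{Mi,Za}. By Zabrodsky's lemma, $\Map(G^s,G^\wedge_p)\to\Map(G'^s,G^\wedge_p)$ is an equivalence for every $s$. Taking $n$-th partial totalisations gives
$$\Sec_*(B_nG;G^\wedge_p)\simeq\Sec_*(B_nG';G^\wedge_p).$$
Hence $k\cdot o$ vanishes in $\pi_2(\Sec_*(B_nG;G))\otimes\Z_p$.
\end{proof}

\section{Classification of $A_n$-types}\label{s:class}

An $A_n$-equivalence of gauge groups need not respect the evaluation maps. We get around this by counting maps from test spaces, an idea borrowed from Lov\'asz \cite{Lv}.

Let $B$ be an $N$-connected space, $N\ge2$, and let $E\to B$ be a fibrewise double loop space with fibre $F$. Fix $\epsilon\in\pi_0(F)$, and let $E_k$ be the component of $E$ corresponding to $k\epsilon$. Assume that these spaces are $p$-local of finite type, and that $\pi_i(B)$ and $\pi_i(F)$ are finite for $i>N$. Put $\Gamma_k=\Omega(E_k\langle N\rangle)$.

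\begin{proposition}\label{p:count}
Suppose that $l=mk$ with $p\mid m$. If $\Gamma_k$ and $\Gamma_l$ are $A_n$-equivalent, then $i_n:B_n\Omega B\to B$ lifts to $E_k$.
\end{proposition}

\begin{proof}
The fibrewise $m$-th power is a map $\mu:E_k\to E_l$ over $B$. It multiplies the homotopy groups of the fibre by $m$.

\emph{Step 1: the connecting homomorphisms vanish.} Let $\partial_k^i:\pi_i(B)\to\pi_{i-1}(F)$ be the connecting homomorphism of $E_k\to B$. For $i>N$,
$$|\pi_i(E_k)|=\frac{|\pi_i(F)|\,|\pi_i(B)|}{|\mathrm{im}\,\partial_k^{i+1}|\,|\mathrm{im}\,\partial_k^i|}.$$
By hypothesis this order is the same for $k$ and $l$. Now $\partial_l^i=m\partial_k^i$, and multiplication by $m$ strictly shrinks every nonzero finite abelian $p$-group. Hence $\partial_k^i=0$ for all $i$.

\emph{Step 2: there is an $A_n$-map $\Gamma_l\to\Gamma_k$ over $\Omega B$.} Let $Y=B_n\Gamma_l$ and fix $M>N$. By Step 1, if $j$ is a multiple of $k$, the fibre of $E_j[M]\to B[M]$ is the $M$-th Postnikov section of the fibre of $E_j\to B$. It follows that taking $M$-th Postnikov sections commutes with fibre products of these $E_j$ over $B$. So $E_j[M]$ is a fibrewise torsor under $E_0[M]$.

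For a pointed map $f:Y\to B[M]$, let $T_j(f)$ be the set of vertical homotopy classes of pointed lifts of $f$ to $E_j[M]$. It is either empty or a torsor under the abelian group $T_0(f)$. The group $\Pi_f=\pi_1(\Map_*(Y,B[M]),f)$ acts on these sets, compatibly with the torsor structures and with $\mu$. Since $Y$ is $N$-connected and of finite type, all these sets are finite, and so is $[Y,B[M]]$. Burnside's formula gives
\begin{equation}\label{e:burn}
\big|[Y,E_j[M]]\big|=\sum_{f\in[Y,B[M]]}\frac1{|\Pi_f|}\sum_{g\in\Pi_f}|T_j(f)^g|.
\end{equation}
The fixed set $T_j(f)^g$ is either empty or has $|T_0(f)^g|$ elements. Since $\mu$ maps $T_k(f)^g$ to $T_l(f)^g$, each term of \eqref{e:burn} for $j=k$ is at most the corresponding term for $j=l$.

On the other hand, by \eqref{e:adj} and the connectivity of $Y$, the left side of \eqref{e:burn} depends only on the $A_n$-type of $\Gamma_j$. So all the terms are equal. Taking $g=1$, we see that $T_k(f)$ is nonempty whenever $T_l(f)$ is.

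Apply this to the composite $Y\to E_l\to B$. It lifts to $E_k[M]$ for every $M$. An inverse limit of nonempty finite sets is nonempty, so it lifts to $E_k$. By \eqref{e:adj}, such a lift is an $A_n$-map $\rho:\Gamma_l\to\Gamma_k$ over $\Omega B$.

\emph{Step 3: iteration.} The composite $e=\rho\circ\Omega\mu$ is an $A_n$-self-map of $\Gamma_k$ over $\Omega B$. For $i>N$ it acts on the exact sequence of finite $p$-groups
$$0\to\pi_i(F)\to\pi_{i-1}(\Gamma_k)\to\pi_i(B)\to0.$$
It is the identity on the quotient. On the subgroup it is divisible by $p$, and hence nilpotent. Therefore the homotopy limit of $\cdots\xrightarrow{e}\Gamma_k\xrightarrow{e}\Gamma_k$ maps to $\Omega B$ by an $A_n$-equivalence. The inverse of this equivalence gives an $A_n$-section of $\Gamma_k\to\Omega B$, and \eqref{e:adj} turns this into the required lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}]
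We first put the two cases in the same form. In case (2), let $b$ be the rank of $H^4(M)$. For $p\ge5$ the top cell of $M_{(p)}$ is attached to a wedge of $3$-spheres and $4$-spheres by Whitehead products alone. Poincar\'e duality then gives $M\simeq_{(p)}\#^b(S^3\times S^4)$, and shows that every automorphism of $H^4(M;\Z_{(p)})$ is induced by a $p$-local self-equivalence. Since $\pi_6(G)_{(p)}=0$, a map $M\to BG_{(p)}$ is determined by its characteristic class. There is nothing to prove if $b=0$. Otherwise we may replace $M$ by $X=\#^b(S^3\times S^4)$, and we may assume that the two bundles are pulled back from bundles of charges $k$ and $l$ along a fixed retraction $X\to S^4$. In case (1) put $X=S^4$.

In both cases
$$X=\partial(H\times D^4)=(H\times S^3)\cup(\partial H\times D^4),$$
where $H$ is an interval in case (1), and $S^4$ with $b+1$ open discs removed in case (2). A self-map of $S^3$ of degree $m$ induces a self-map of $X$ that multiplies $H^4(X)$ by $m$. It is a $p$-local equivalence if $p\nmid m$. So the $p$-local loop space type of the gauge group depends only on $v_p(k)$. If $v_p(k)$ and $v_p(l)$ are both at least $v_p(a_n)$, then both gauge groups are $A_n$-equivalent at $p$ to $\Map(X,G)$, by Lemma \ref{l:triv}. This proves sufficiency.

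Conversely, suppose that the gauge groups are $A_n$-equivalent at $p$ and that $v_p(k)<v_p(l)$. We must show that $v_p(k)\ge v_p(a_n)$. By the previous paragraph we may assume that $l=mk$ with $p\mid m$. The $S^3$ coordinate makes the restriction map
$$\Map(X,BG_{(p)})\to\Map(H,BG_{(p)})$$
a fibrewise triple loop space. Let $N=2h$, let $B$ be the $N$-connected cover of the base, and pull this fibration back to $B$. The homotopy groups of $BG$ above degree $2h$ are finite, so Proposition \ref{p:count} applies. The groups $\Gamma_k$ and $\Gamma_l$ are connected covers of the two localised gauge groups, and are therefore $A_n$-equivalent. We obtain a lift $B_n\Omega B\to E_k$.

Restrict this lift along the map $BG\langle N\rangle\to B$ given by constant maps, and restrict from $X$ to $S^4$. The result is an extension as in Lemma \ref{l:cover}. Hence $v_p(k)\ge v_p(a_n)$.
\end{proof}

\section{Upper bounds for $a_n$}\label{s:upper}

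Ordinary obstruction theory loses a fixed power of $p$ in each dimension. This is enough for the small primes.

\begin{lemma}\label{l:small}
For each prime $p$ we have $v_p(a_n)=O(n)$.
\end{lemma}

\begin{proof}
A fixed multiple of $o$ vanishes on the $2h$-skeleton of $BG$. The remaining obstructions to its vanishing on $B_nG$ lie in $H^j(B_nG;\pi_{j+2}(G))$, for $2h<j\le n(\dim G+1)$. The coefficient groups are finite, and their $p$-primary parts have a common exponent because $G$ is a finite $H$-space \cite{Lo}.
\end{proof}

For $p>h$ we use the unstable Adams spectral sequence of Bousfield and Kan \cite{BK}. Granja \cite{Gr} used it in a similar spirit to construct self-maps of $\mathbb HP^n$. We need its vanishing line for odd spheres, which we extract from work of Harper and Miller. Put $q=2p-2$. The \emph{stem} of $E_2^{s,t}(S^{2m+1})$ is $t-s-2m-1$.

\begin{lemma}\label{l:line}
For $p$ odd, $E_2^{s,*}(S^{2m+1})$ vanishes in stems $\sigma$ with $0<\sigma<qs-2$. For $s=0$ it vanishes in all positive stems.
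\end{lemma}

\begin{proof}
The $E_2$-term is the homology of the subcomplex $\Lambda(2m+1)$ of the lambda algebra, and $\Lambda(1)$ lies in stem $0$. So it suffices to treat the quotients $W(m)=\Lambda(2m+1)/\Lambda(2m-1)$, $m\ge1$. The complex $W(m)$ is spanned by the admissible monomials that begin with $\lambda_m$ or $\mu_m$, and $d\mu_m=\lambda_m\mu_0$ in it. In stems below $(m+1)q-2$ its homology is therefore spanned by $\lambda_m$, which has $s=1$ and stem $mq-1$. This settles $s\le2$.

The Metastability Theorem of \cite{HM} identifies the homology of $W(m)$, in stems less than $2(p^2-1)(s-2)+pqm-2p-2$, with the stable Adams $E_2$-term of the mod $p$ Moore spectrum, shifted so that the bottom class is $\lambda_m$. For $s\ge3$ this range contains all stems less than $qs-2$. In the May $E_1$-term of the Moore spectrum, every generator has stem at least $q$ times its filtration, except for the exterior generator $h_0$ of stem $q-1$. So in this range the homology of $W(m)$ vanishes below stem $(mq-1)+(s-1)q-1\ge qs-2$.
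\end{proof}

\begin{lemma}\label{l:skel}
Let $p>h$, and let $Y$ be the $2w$-skeleton of a minimal $p$-local cell structure on $BG$. The group $\pi_2(\Sec_*(Y;G_{(p)}))$ is annihilated by $p^{\lfloor w/(p-1)\rfloor}$.
\end{lemma}

\begin{proof}
We may complete at $p$. Let $R$ be the reduced free $\F_p$-module functor on pointed spaces. Applying the Bousfield--Kan resolution fibrewise gives
$$\Sec_*(Y;G^\wedge_p)\simeq\mathrm{Tot}\,\Sec_*(Y;R^{\bullet+1}G).$$
The bundle with fibre $G$ over $BG$ is the free loop fibration. The generators of $H^*(G;\F_p)$ are the suspensions of the $x_i$, so they extend to the total space. Extensions of a basis of $\tilde H^*(G;\F_p)$ then trivialise the bundle with fibre $RG$. Hence the bundle with fibre $R^{s+1}G$ is trivial for every $s\ge0$, and this fibre is a product of Eilenberg--Mac Lane spaces.

It follows that the skeletal filtration of the cosimplicial group $\pi_t(\Sec_*(Y;R^{\bullet+1}G))$ has quotients $\tilde H^j(Y;\pi_{t+j}(R^{\bullet+1}G))$. So the term $E_2^{s,s+2}$ of the homotopy spectral sequence is an $\F_p$-vector space, filtered by subquotients of
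$$\tilde H^j(Y;\F_p)\otimes E_2^{s,s+j+2}(G),\qquad j\le2w.$$
All terms of the spectral sequence are finite, so it converges completely.

Only even $j$ occur. By \eqref{e:reg}, the relevant stems are $j+3-2d_i$, which are odd and at most $2w-1$. By Lemma \ref{l:line}, a nonzero term must have $s\ge1$ and $qs-2\le2w-1$. That is, $1\le s\le\lfloor w/(p-1)\rfloor$. Each filtration quotient is annihilated by $p$, and the lemma follows.
\end{proof}

The dimension of $B_nG$ is $n(\dim G+1)$, which in general is much larger than $2nh$. For our purposes, however, it behaves like a complex of dimension $2nh$.

\begin{lemma}\label{l:dim}
Let $p>h$, and let $F$ be a $(2nh+2)$-connected $p$-local pointed $G$-space. Then the restriction $\pi_2(\Sec_*(BG;F))\to\pi_2(\Sec_*(B_nG;F))$ is zero.
\end{lemma}

\begin{proof}
The filtration of $BG$ by projective spaces gives a spectral sequence with $E_1^{s,t}=[\Sigma^tG^{\wedge s},F]$ for $s\ge1$. By \eqref{e:reg}, $\Sigma^tG^{\wedge s}$ is $p$-locally a wedge of spheres for $t\ge1$. So the filtration of $E_1^{s,t}$ given by the Postnikov tower of $F$ has quotients $\tilde H^i(G^{\wedge s};\pi_{t+i}(F))$. The differential $d_1$ preserves this filtration. Since $G$ is connected, it induces on the quotients the cobar differential of $H_*(G)$ with trivial coefficients.

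Now $H_*(G;\Z_{(p)})$ is exterior on generators of degree at most $2h-1$. Its $\mathrm{Ext}^s$ therefore lies in internal degrees $i\le s(2h-1)$. If $t=s+2$ and $s\le n$, then $t+i\le2nh+2$, so $\pi_{t+i}(F)=0$. Thus $E_2^{s,s+2}=0$ for $s\le n$. By induction on $s$, a class defined over $BG$ vanishes on $B_sG$ for all $s\le n$.
\end{proof}

\begin{proposition}\label{p:upper}
If $p>h$, then $v_p(a_n)\le\lfloor nh/(p-1)\rfloor$.
\end{proposition}

\begin{proof}
Localise at $p$. Let $r=\lfloor nh/(p-1)\rfloor$, and let $Y$ be the $2nh$-skeleton of $BG$. By Lemma \ref{l:skel}, $p^ro$ vanishes on $Y$. For the fibre $G[2nh+2]$, restriction from $BG$ to $Y$ is injective on $\pi_2$ of pointed sections. Indeed, the relative obstruction groups $H^j(BG,Y;\pi_{j+2}(G[2nh+2]))$ are all zero. So $p^ro$ comes from $\pi_2(\Sec_*(BG;G\langle2nh+2\rangle))$. By Lemma \ref{l:dim} it vanishes on $B_nG$.
\end{proof}

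\section{Lower bounds for $a_n$}\label{s:lower}

Throughout this section $p>h$. As in the work of Tsukuda and Tsutaya on $SU(2)$ \cite{Tsk,Ts2}, the lower bound comes from the Chern character. In higher rank we interpret the denominators as coming from the poles of a vector field along the root hyperplanes.

\subsection{Invariant vector fields}

Let $\mathfrak t$ be the Lie algebra of a maximal torus, with coordinates $y_1,\dots,y_\ell$ given by a basis of the character lattice. In this subsection we work over $\bar\F_p$. We regard $x_i$ as a $W$-invariant polynomial of degree $d_i$ on $\mathfrak t$. The \emph{length} of a monomial in the $x_i$ is its number of factors. The Jacobian of $(x_1,\dots,x_\ell)$ is a nonzero multiple of the product $\delta$ of the positive roots. The map $y\mapsto y^{[p]}=(y_1^p,\dots,y_\ell^p)$ commutes with $W$.

In characteristic zero, a primitive $h$-th root of unity is a simple eigenvalue of a Coxeter element, and its eigenvector lies on no root hyperplane \cite{Sp}. Let $\xi$ be the reduction of a primitive integral eigenvector. By homogeneity $x_i(\xi)=0$ for $i<\ell$. We also have $\delta(\xi)\ne0$. To see this, note that the stabiliser $W'$ of $\xi$ is normalised by the Coxeter element. Since $p\nmid|W|$, the vector $\xi$ lifts to a $W'$-fixed eigenvector in characteristic zero, so $W'$ is trivial. Put $\eta=\xi^{[p]}$. Then $\delta(\eta)=\delta(\xi)^p\ne0$.

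Let $D$ be a nonzero derivation of $\F_p[x_1,\dots,x_\ell]$ that lowers degree by $e\ge1$. It extends to an invariant rational vector field $V=U/\delta$ on $\mathfrak t$, where $U$ is a vector of homogeneous polynomials of degree $\nu+1-e$. The field $V$ has a pole along some root hyperplane. Otherwise it would be constant, and $W$ fixes no nonzero vector. Define $V_r$ by
\begin{equation}\label{e:Vr}
V(y+sy^{[p]})=\sum_{r\ge0}s^rV_r(y).
\end{equation}
The substitution $y\mapsto y+sy^{[p]}$ is an equivariant automorphism of $\F_p[y][[s]]$ whose derivative is the identity. Thus \eqref{e:Vr} is the conjugate of $D$ by this automorphism, and each $V_r$ restricts to a derivation $D_r$ of $\F_p[x_1,\dots,x_\ell]$. It raises degree by $r(p-1)-e$. Let $L_r(D)\le\infty$ be the least length of a monomial occurring in any of the $D_r(x_i)$.

\begin{lemma}\label{l:length}
\begin{enumerate}[(1)]
\item If $e=2$, then among any $\nu$ consecutive values of $r$ there is one with $L_r(D)<r(p-1)/h+\nu$.
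\item If $r\ge1$ and $(r+1)\nu<p$, then $L_r(D)<r(p-1)/h+(r+1)\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $V_r$ vanishes to order at most $j$ at $\xi$. Since $\delta(\xi)\ne0$, the $x_i$ are local coordinates there. So some $D_r(x_i)$ vanishes to order at most $j$ at the point $(0,\dots,0,x_\ell(\xi))$. It must then contain a monomial with at most $j$ factors other than $x_\ell$. This monomial has degree less than $h+r(p-1)$, and $x_\ell$ has degree $h$. Hence
\begin{equation}\label{e:ord}
L_r(D)<j+1+r(p-1)/h.
\end{equation}

(1) Regard $V(y+sy^{[p]})$ as a function of $y$ over the field $\bar\F_p(s)$. Its order of vanishing $j$ at $\xi$ is that of $U$ at $\xi+s\eta$, so $j\le\nu-1$. A nonzero Taylor coefficient of order $j$ has the form $A(s)/\delta(\xi+s\eta)$, where $A$ is a polynomial of degree less than $\nu$. The denominator has degree $\nu$, with nonzero extreme coefficients $\delta(\xi)$ and $\delta(\eta)$. So the coefficients of the expansion in $s$ satisfy a linear recurrence of order $\nu$ that can be run in both directions. Hence no $\nu$ consecutive coefficients vanish. Now apply \eqref{e:ord}.

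(2) The coefficient of $s^r$ in $V(y+sz)$ is $U_r(y,z)/\delta(y)^{r+1}$, where $U_r$ is a vector of polynomials of degree less than $(r+1)\nu$ in $y$. Since $V$ has a simple pole along some root hyperplane and $\eta$ is transverse to it, $U_r(y,\eta)/\delta(y)^{r+1}$ has a pole of order $r+1$ there. So $U_r(y,\eta)$ is nonzero, and it vanishes at $\xi$ to order less than $(r+1)\nu<p$. As $y^{[p]}-\eta$ vanishes to order $p$ at $\xi$, the field $V_r=U_r(y,y^{[p]})/\delta^{r+1}$ has the same order of vanishing. Apply \eqref{e:ord} again.
\end{proof}

\subsection{The Chern character}

Write $H^*(BT;\Z_p)=\Z_p[t_1,\dots,t_\ell]$, and identify $p$-adic $K$-theory with its image under the Chern character. By the integrality of the Artin--Hasse exponential, $K(BT;\Z_p)$ is the power series ring on the solutions $y_j$ of $t_j=\sum_{i\ge0}y_j^{p^i}/p^i$. This equation is the specialisation at $s=1/p$ of
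$$t_j=\sum_{i\ge0}p^{\,r_i-i}s^{r_i}y_j^{p^i},\qquad r_i=\frac{p^i-1}{p-1}.$$
The latter is integral, is homogeneous if $s$ has degree $1-p$, and reduces mod $p$ to $t=y+sy^{[p]}$.

Replace its solution $y(t)$ by the average $|W|^{-1}\sum_ww^{-1}y(wt)$. This makes it equivariant, and changes neither its linear term nor its reduction mod $p$. Put $\chi_i=x_i(y(t))\in\Z_p[x_1,\dots,x_\ell][[s]]$. Then $\chi_i\equiv x_i$ mod $s$, and at $s=1/p$ we have
$$K(BG;\Z_p)=\Z_p[[\chi_1,\dots,\chi_\ell]].$$
For a homogeneous derivation $D$ of $\Z_p[x_1,\dots,x_\ell]$, write
\begin{equation}\label{e:Dchi}
D\chi_i=\sum_{r\ge0}s^rD_{r,i}(\chi_1,\dots,\chi_\ell).
\end{equation}
The $D_{r,i}$ are homogeneous polynomials over $\Z_p$, and for fixed $i$ their degrees are distinct. If $\bar D$ is the reduction of $D$, then by \eqref{e:Vr} the reduction of $D_{r,i}$ is the polynomial $\bar D_r(x_i)$.

Let $I=(x_1,\dots,x_\ell)\subset H^*(BG)$. We record what the bar spectral sequence says about $B_nG$. With coefficients in $\Z_p$ or $\F_p$, its $E_2$-term is $I^j/I^{j+1}$ in filtration $j<n$. In filtration $n$ it is a free module containing $I^n/I^{n+1}$. It collapses by comparison with $BG$, and $I^{n+1}$ vanishes on $B_nG$ because this space has category at most $n$. So $H^*(B_nG;\Z_p)$ is torsion-free, and
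\begin{equation}\label{e:inj}
H^*(BG;\F_p)/I^{n+1}\longrightarrow H^*(B_nG;\F_p)\quad\text{is injective.}
\end{equation}
Moreover, $H^*(B_nG;\Z_p)$ is the sum of the image of $H^*(BG)$ and the image $S$ of the reduced cohomology of $B_nG/B_{n-1}G=\Sigma^nG^{\wedge n}$. Since $B_nG$ is obtained from $B_{n-1}G$ by attaching a cone, $S$ annihilates all classes of positive degree. Since $\Sigma^nG^{\wedge n}$ is $p$-locally a wedge of spheres, $S\subset K(B_nG;\Z_p)$.

\begin{lemma}\label{l:int}
There is a derivation $D$ of $\Z_p[x_1,\dots,x_\ell]$, lowering degree by $2$, with the following properties. We have $v_p(Dx_1)=v_p(a_n)$, and in each $D_{r,i}$ the coefficient of every monomial of length at most $n$ is divisible by $p^r$.
\end{lemma}

\begin{proof}
Let $\phi:S^4\times B_nG\to BG$ extend $a_n\vee i_n$, and let $u$ generate $H^4(S^4)$. Write
$$\phi^*x_i=1\otimes x_i+u\otimes(\sigma_i+\sigma_i'),\qquad\sigma_i\in H^{2d_i-4}(BG;\Z_p),\quad\sigma_i'\in S,$$
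and put $D=\sum\sigma_i\,\partial/\partial x_i$. Then $Dx_1$ is a unit times $a_n$. As a series in the $x_j$, the linear part of $\chi_i$ is $x_i$, since $|d_j-d_i|<p-1$. Hence
$$\phi^*\chi_i=1\otimes\chi_i+u\otimes(D\chi_i+\sigma_i').$$
This lies in $K(S^4\times B_nG;\Z_p)$, so $D\chi_i\in K(B_nG;\Z_p)$. By \eqref{e:inj}, the monomials of length at most $n$ in the $\chi_j$ form a basis of a direct summand of $K(B_nG;\Z_p)$. Longer monomials vanish. The result follows from \eqref{e:Dchi} with $s=1/p$.
\end{proof}

\begin{proposition}\label{p:lower}
Let $p>h$.
\begin{enumerate}[(1)]
\item We have $v_p(a_n)>nh/(p-1)-2\nu$.
\item If $r\ge1$, $(r+1)\nu<p$ and $n\ge r(p-1)/h+(r+1)\nu$, then $v_p(a_n)\ge r$.
\item If $p\equiv1\pmod h$, then $v_p(a_n)\ge\lfloor nh/(p-1)\rfloor$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $D$ as in Lemma \ref{l:int} and write $D=p^\kappa D'$ with $\bar D'\ne0$. Then $\kappa\le v_p(a_n)$, and $L_r(\bar D')>n$ for every $r>\kappa$. Part (2) now follows from Lemma \ref{l:length}(2). Applying Lemma \ref{l:length}(1) to $r=\kappa+1,\dots,\kappa+\nu$ gives $n<(\kappa+\nu)(p-1)/h+\nu$. Since $h\le p-1$, this proves (1).

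For (3), work modulo $J=(x_1,\dots,x_{\ell-1})$. For $i<\ell$, the terms of $\chi_i$ have degrees congruent to $d_i\not\equiv0$ mod $h$. Hence $J=(\chi_1,\dots,\chi_{\ell-1})$. For $i>1$, the degree of $Dx_i$ lies strictly between $0$ and $h$, so $Dx_i\in J$. Therefore
$$D\chi_1\equiv(Dx_1)\,\partial\chi_1\pmod J,\qquad\text{where }\partial=\partial/\partial x_1.$$
Let $V$ be the vector field of $\bar\partial$. Since $h\mid p-1$, we can take $\xi$ with coordinates in $\F_p$, so that $\eta=\xi$. The field $V$ is homogeneous of degree $-1$, so \eqref{e:Vr} gives $V_r(\xi)=(-1)^rV(\xi)$. Thus $\bar\partial_r(x_1)$ takes the value $(-1)^r$ at $\xi$. This says that $\chi_\ell^{r(p-1)/h}$ has a unit coefficient in $\partial_{r,1}$. By Lemma \ref{l:int}, $p^r$ divides $Dx_1$ whenever $r(p-1)/h\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}]
Combine Proposition \ref{p:upper} with parts (1) and (3) of Proposition \ref{p:lower}.
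\end{proof}

\section{Counting $A_n$-types of gauge groups}\label{s:count}

\begin{proof}[Proof of Corollary \ref{c:su2}]
The formula is Theorem \ref{t:order} for $h=2$. Necessity of the condition follows from Theorem \ref{t:class}.

Suppose that $(k,a_n)=(l,a_n)$. The fibre $\Omega^3_kS^3$ of $B\G^k(S^4)\to BG$ is a simple space with finite homotopy groups. So this fibration is the fibre product of its fibrewise $p$-localisations. We compare these for $k$ and $l$ over $B_nG$. If $v_p(k)=v_p(l)$, self-maps of $S^4$ of degree prime to $p$ give a fibre homotopy equivalence. Otherwise both valuations are at least $v_p(a_n)$. Both localised fibrations then have sections over $B_nG$, and translation by a section identifies each with the one for charge $0$.

Thus the two evaluation fibrations are fibre homotopy equivalent over $B_nG$. The map $i_n:B_n\G^k(S^4)\to B\G^k(S^4)$ factors through the part lying over $B_nG$. Composing with the equivalence and using \eqref{e:adj}, we get an $A_n$-map $\G^k(S^4)\to\G^l(S^4)$ over $G$. It is an equivalence on the fibres of $ev$, and hence an $A_n$-equivalence.
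\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
By Theorem \ref{t:class}, $N_n(G)=\prod_p(1+v_p(a_n))$. By Lemma \ref{l:small}, the primes $p\le h$ contribute $O(\log n)$ to the logarithm. Let $c_r(n)$ be the number of primes $p>h$ with $v_p(a_n)\ge r$. Then
$$\log N_n(G)=\sum_{r\ge1}c_r(n)\log\Big(1+\frac1r\Big)+O(\log n).$$
Let $\pi$ be the prime counting function. Proposition \ref{p:upper} gives $c_r(n)\le\pi(1+nh/r)$. For fixed $r$, Proposition \ref{p:lower}(2) gives $c_r(n)\ge\pi(nh/r)-O(1)$. By the prime number theorem, $c_r(n)\sim nh/(r\log n)$ for each fixed $r$.

The terms with $r\le\sqrt n$ are $O(n/(r^2\log n))$, uniformly in $r$. The terms with $r>\sqrt n$ have sum $O(\sqrt n)$. The theorem follows by dominated convergence.
\end{proof}

For the rest of the paper, $X$ is a connected finite complex. We call a prime \emph{large} if it exceeds a bound that does not depend on $n$. At large primes Lemma \ref{l:triv} has a converse.

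\begin{lemma}\label{l:conv}
Let $p$ be large, and let $P$ be any $G$-bundle over $X$. If $\G(P)$ is $A_n$-equivalent at $p$ to $\Map(X,G)$, then $P$ is $A_n$-trivial at $p$.
\end{lemma}

\begin{proof}
Localise at $p$. For large $p$, the Postnikov section $BG[\dim X+2h]$ is a product of Eilenberg--Mac Lane spaces. So $ev:\G(P)\to G$ is onto on $\pi_i$ for $i<2h$, whatever $P$ is. Also $\Sigma X$ is a wedge of spheres. By \eqref{e:reg}, $\Map(X,G)$ is then the product of the constant maps $G$ and of spaces $\Omega^jS^{2d-1}$ with $j\ge1$. Their homotopy groups below degree $2h$ are torsion-free.

Every map $\Omega^j_0S^{2d-1}\to G$ with $j\ge1$ is zero on $\pi_i\otimes\F_p$ for $i<2h$. Otherwise the iterated suspension $S^{2m+1}\to\Omega^jS^{2m+1+j}$ would have a left homotopy inverse, for some $m\ge1$ and some even $j\ge2$. But the double suspension has a nonzero kernel on $\pi_{2(m+1)p-3}(S^{2m+1})$, by the non-existence of elements of mod $p$ Hopf invariant one \cite{To}.

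Let $\theta$ be the given $A_n$-equivalence, with source the identity component of $\Map(X,G)$. It follows that $ev\circ\theta|_G:G\to G$ is onto on $\pi_i\otimes\F_p$ for $i<2h$. By \eqref{e:reg} it is an equivalence. It is therefore invertible as an $A_n$-map, so $ev$ has an $A_n$-section. Now apply Lemma \ref{l:triv}.
\end{proof}

\begin{lemma}\label{l:steen}
Let $p>2\nu$ and $n\ge(p-1)/h+2\nu$. If $P$ is $A_n$-trivial at $p$, then all its mod $p$ characteristic classes of positive degree vanish.
\end{lemma}

\begin{proof}
Note that $2\nu\ge h$. Let $\phi:X\times B_nG\to BG_{(p)}$ be an extension, and use mod $p$ cohomology. Suppose that some characteristic class is nonzero. Then there is a least $j>0$ such that $\phi^*$ has a nonzero component in $H^j(X)\otimes H^*(B_nG)$. Evaluating this component on a suitable class in $H_j(X)$ gives a nonzero map $H^*(BG)\to H^{*-j}(B_nG)$. By the minimality of $j$, this map is a derivation and commutes with $\mathcal P^1$.

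Since $n\ge h$, the map $i_n^*$ is an isomorphism in degrees at most $2h$. So $j=2e$ is even, and the derivation lifts to a nonzero derivation $D$ of $\F_p[x_1,\dots,x_\ell]$ that lowers polynomial degree by $e$. The operation $\mathcal P^1$ is the vector field $y^{[p]}$, so $[\mathcal P^1,D]=D_1$ by \eqref{e:Vr}. By \eqref{e:inj}, $D_1$ takes values in $I^{n+1}$. Thus $L_1(D)>n$, which contradicts Lemma \ref{l:length}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:any}]
Since $[X,BG]$ is infinite, $H^d(X;\Q)\ne0$ for some $d=2d_i$. The space $\Omega S^{d+1}$ is rationally $K(\Q,d)$. So there is a map $g:X\to J$, to a finite stage $J$ of the James construction on $S^d$, that is nonzero on $H^d(-;\Q)$.

Let $[k]:J\to J$ be induced by the degree $k$ map of $S^d$. It multiplies $H^{jd}(J)$ by $k^j$, so any torsion class in the reduced cohomology of $J$ is killed by some $[k]$. Let $Z$ be simply connected. By obstruction theory, any map $J\to Z_\Q$ lifts to $Z$ after composition with some $[k]$, $k\ge1$. Likewise, rationally homotopic maps $J\to Z$ become homotopic after composition with some $[k]$.

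In particular there is a map $f:J\to BG$ with $f^*x_i\ne0$ rationally. Let $P_k$ be the bundle classified by $f\circ[k]\circ g$. If $p$ is large and $p\nmid k$, then $P_k$ has a nonzero mod $p$ characteristic class.

Fix $n$, and let $Z$ be the universal cover of $\Map^{i_n}(B_nG,BG)$. Evaluation $Z\to BG$ has a rational section, because $BG_\Q$ is an $H$-space. Hence $f\circ[K]$ lifts to $Z$ for some $K\ge1$. It follows that $P_k$ is $A_n$-trivial at $p$ whenever $v_p(k)\ge v_p(K)$.

Let $\Pi$ be the set of large primes $p\le(n-2\nu)h$. For each subset $\Sigma\subset\Pi$, put $k(\Sigma)=\prod_{p\in\Sigma}p^{v_p(K)}$. By Lemmas \ref{l:triv}, \ref{l:conv} and \ref{l:steen}, the primes $p\in\Pi$ at which $\G(P_{k(\Sigma)})$ is $A_n$-equivalent to $\Map(X,G)$ are exactly those in $\Sigma$. We have therefore found $2^{|\Pi|}$ distinct local $A_n$-types, and $|\Pi|\sim hn/\log n$.
\end{proof}

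\end{document}
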